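\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\e}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

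\begin{document}

\title[The optimal relative converse theorem]{The optimal relative converse theorem for generic representations in the linear and the Galois model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a generic representation of $p$-adic $\GL_{2n}$ has a linear period as soon as its central gamma factors against the distinguished tempered representations of $\GL_{2\lfloor n/2\rfloor}$ are trivial, and that this rank cannot be lowered. Matringe had proved this for square integrable representations and twists by $\GL_{2n-2}$. No unitarity is assumed, and the proof covers the Galois model in the same generality. We deduce a necessary and sufficient condition for the distinction of any generic representation, and we show that root numbers suffice for square integrable ones.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$. We consider two symmetric pairs $(G_n,H_n)$, with $G_n=\GL_n(E)$ and $H_n=G_n^\theta$. In the \emph{linear model}, $E=F$ and $\theta$ is conjugation by $\mathrm{diag}(1,-1,\dots,(-1)^{n-1})$. In the \emph{Galois model}, $E/F$ is quadratic and $\theta$ is the Galois involution. Put $a=2$ in the first case and $a=1$ in the second. Fix a character $\psi\neq1$ of $E$, which in the Galois model is trivial on $F$. An irreducible representation of $G_{an}$ is \emph{distinguished} if it carries a nonzero $H_{an}$-invariant linear form. Our main result is the following.

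\begin{thmA}[RLC$(n,\lfloor n/2\rfloor)$]
Let $n\geq2$ and $m=\lfloor n/2\rfloor$. Let $\pi$ be an irreducible generic representation of $G_{an}$, not necessarily unitary. If $\gamma(1/2,\pi,\tau,\psi)=1$ for every distinguished tempered representation $\tau$ of $G_{am}$, then $\pi$ is distinguished.

For every $n$ and every $E/F$, this fails for all smaller $m$, already for tempered $\pi$.
\end{thmA}

The converse holds for unitary $\pi$, but not in general \cite[Example 3.8]{MO}. The first part of the next theorem gives the exact condition. The second part confirms, with the optimal rank of Theorem A, a suggestion made in \cite[Remark 6.11]{M24}.

\begin{thmB}
Let $n$, $m$ and $\pi$ be as in Theorem A.
\begin{enumerate}
\item The representation $\pi$ is distinguished if and only if
\[\gamma(1/2,\pi,\tau,\psi)=(-1)^{\ord_{s=1/2}L(s,\pi,\tau)}\]
for all distinguished tempered representations $\tau$ of $G_a,G_{2a},\dots,G_{am}$.
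\item If $\pi$ is square integrable, it is distinguished if and only if $\e(1/2,\pi,\tau,\psi)=1$ for all distinguished tempered representations $\tau$ of $G_{am}$.
\end{enumerate}
\end{thmB}

The closest earlier result is Matringe's RLC$(n,n-1)$ \cite[Theorem 6.8]{M24}. It treats square integrable $\pi$ and $m=n-1$ in both models, and the bound $\lfloor n/2\rfloor$ is raised there as a possibility. According to \cite[Remark 6.9]{M24}, Beuzart-Plessis observed that RLC$(n,n-1)$ extends to tempered $\pi$. For the linear model we know of no earlier result with $m<n-1$.

In the Galois model the subject starts with Hakim's theorem for $\GL_2$ \cite{Ha}. Ok \cite{Ok} proved RLC$(n,n-1)$ for cuspidal $\pi$, Hakim and Offen \cite{HO} lowered the rank to $n-2$, and Matringe and Offen \cite{MO} extended this to most discrete series. Nien \cite{Ni} obtained the bound $\lfloor n/2\rfloor$ over finite fields and conjectured it for $p$-adic cuspidal representations. Luo \cite{Luo} treats simple cuspidal representations and discusses the depth zero case. Our main concerns are the linear model and, in both models, the removal of unitarity.

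The proof raises the rank of the twists one step at a time. Suppose that $\pi$ has degree $d<2r$ and that the gamma values are trivial in rank less than $r$. The defect in rank $r$ is measured by a linear form $\Delta=\lambda'-\lambda$ on a space of Whittaker coinvariants. The forms $\lambda$ and $\lambda'$ are invariant under one-parameter groups $S_t$ and $S'_t$ respectively, which come from the two sides of the functional equation. The key point is that \emph{these two groups commute because $d<2r$}, so that $\Delta\circ(S_t-1)(S'_{t'}-1)=0$. On the other hand, the induction hypothesis and the stability of gamma factors confine $\Delta$ to finitely many Bernstein components, and $S_t$, $S'_t$ push suitable vectors out of any given component as $t\to\infty$. This forces $\Delta$ to vanish on enough vectors.

Several tools are borrowed. The use of the Plancherel measure of $H_r\backslash G_r$ is due to Ok, and we use it in the form given in \cite{M24}. The twists in Lemma \ref{supp} and the argument of Lemma \ref{stab}(2) come from \cite{HO,MO}. Howe vectors \cite{Ba} and exchange of roots \cite{JPSS,GRS} are standard. They appear in the proofs by Chai \cite{Ch} and Jacquet--Liu \cite{JL} of Jacquet's conjecture, of which Theorem A is the relative analogue.

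Section 2 collects facts on distinction and local factors. Section 3 constructs the linear form underlying $\lambda$ and $\lambda'$. The commutation relation is proved in Section 4, and the inductive step in Section 5. Theorems A and B are deduced in Section 6.

\section{Preliminaries}

\subsection{Representations}

Representations are smooth and complex. Cuspidal, tempered and generic representations are irreducible. We write $\deg\pi=d$ if $\pi$ is a representation of $G_d$, and $\omega_\pi$ for its central character. Let $\nu=|\det|_E$, let $q$ be the residual cardinality of $E$, and put $\pi^*=\pi^\vee\circ\theta$. For cuspidal $\kappa$, let $\St_l(\kappa)$ be the essentially square integrable representation with segment $[\kappa\nu^{(1-l)/2},\kappa\nu^{(l-1)/2}]$. For $l=0$ it is the trivial representation of $G_0$.

If $\pi$ is a product of irreducible representations, $c_\pi(\rho)$ denotes the multiplicity of $\rho$ in its cuspidal support. We say that $\pi$ is \emph{related} to $\rho$ if this support contains an unramified twist of $\rho$. By \cite[Theorem 9.7]{Ze}, the generic representations are the products of $\St_l(\kappa)$'s with pairwise unlinked segments. Thus the segments of a generic $\pi$ are the maximal segments in the level sets $\{c_\pi\geq i\}$, $i\geq1$.

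The word ``distinguished'' is used only in degrees divisible by $a$. We need three facts. For the Galois model see \cite{M11} and \cite[\S2]{MO}; for the linear model see \cite{M14} and \cite[Theorem 3.13, Corollary 3.15]{M15}.
\begin{enumerate}
\item[(D1)] A generic representation is distinguished if and only if its essentially square integrable factors can be grouped into pairs $\{\delta,\delta^*\}$ and distinguished singletons. It then satisfies $\pi\simeq\pi^*$.
\item[(D2)] If $\kappa\simeq\kappa^*$ is cuspidal, the $l\geq1$ for which $\St_l(\kappa)$ is distinguished form exactly one parity class.
\item[(D3)] A generic representation of $G_a$ is distinguished if and only if its central character is trivial on $F^\times$.
\end{enumerate}
Let $L_\kappa$ be the set of integers $l\geq0$ of the parity given by (D2). For $a\mid r$, let $\cT_r$ be the set of distinguished tempered representations of $G_r$, and put $\cT=\bigcup_r\cT_r$. These sets are stable under $\tau\mapsto\tau^\vee$. Call $\tau\in\cT$ \emph{elementary} if it is square integrable, or equal to $\delta\times\delta^*$ with $\delta$ square integrable. Every element of $\cT$ is a product of elementary ones.

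\subsection{Gamma factors}

Put
\[\gamma_\pi(s,\tau)=\gamma(\tfrac12+s,\pi,\tau^\vee,\psi),\qquad \e_\pi(s,\tau)=\e(\tfrac12+s,\pi,\tau^\vee,\psi).\]
We say that $\pi$ satisfies $(T_r)$ if $\gamma_\pi(0,\tau)=1$ for all $\tau\in\cT_r$.

We use the standard properties of local factors from \cite{JPSS}, summarized in \cite[\S2]{MO}. The gamma factor is multiplicative over both cuspidal supports. It is finite and nonzero at $s=0$ when both representations are tempered. For cuspidal $\kappa$,
\begin{equation}\label{order}
\ord_{s=0}\gamma_\pi(s,\St_l(\kappa))=c_\pi(\kappa\nu^{-l/2})-c_\pi(\kappa\nu^{l/2}).
\end{equation}
Moreover
\begin{equation}\label{dual}
\gamma_\pi(s,\tau)\gamma_{\pi^*}(-s,\tau^*)=\e_\pi(s,\tau)\e_{\pi^*}(-s,\tau^*)=\bigl(\omega_\pi(-1)^{\deg\tau}\omega_\tau(-1)^{\deg\pi}\bigr)^{a-1}.
\end{equation}
The right side is $1$ for $\tau\in\cT$, so that for cuspidal $\rho$
\begin{equation}\label{pair}
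\gamma_{\rho\times\rho^*}(0,\tau)=(-1)^{\ord_{s=0}\gamma_\rho(s,\tau)}\qquad(\tau\in\cT).
\end{equation}
The root number of two distinguished representations is $1$ (\cite[Theorem 3.6]{MO}, \cite[Theorem 4.2]{M24}). Let $o(\pi,\tau)$ be the order of the pole of $L(s,\pi,\tau^\vee)$ at $1/2$. It follows that
\begin{equation}\label{direct}
\gamma_\pi(0,\tau)=(-1)^{o(\pi,\tau)}\qquad(\pi\text{ generic and distinguished},\ \tau\in\cT).
\end{equation}
In particular $\gamma_\pi(0,\tau)=1$ for $\pi,\tau\in\cT$.

For a unitary cuspidal $\kappa$, consider the identity of rational functions
\begin{equation}\tag{$*_\kappa$}
\gamma_\pi(s,\kappa)\,\gamma_\pi(-s,\kappa^*)=1.
\end{equation}
It holds as soon as $\gamma_\pi(0,\kappa\nu^{-w}\times\kappa^*\nu^w)=1$ for infinitely many values of $q^w$. In particular it follows from $(T_{2\deg\kappa})$.

\begin{lem}\label{supp}
Assume $(*_\kappa)$. Then $c_\pi(\rho)=c_\pi(\rho^*)$ for every unramified twist $\rho$ of $\kappa$. If moreover $\kappa\simeq\kappa^*$ and $l\geq2$, then
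\[\lim_{s\to0}\frac{\gamma_\pi(s,\St_l(\kappa))}{\gamma_\pi(s,\St_{l-2}(\kappa))}=(-1)^{c_\pi(\kappa\nu^{l/2})+c_\pi(\kappa\nu^{l/2-1})}.\]
\end{lem}
\begin{proof}
The identity $(*_\kappa)$ persists when $\kappa$ is replaced by $\rho$. Taking orders at $s=0$ and using \eqref{order}, we see that $\rho\mapsto c_\pi(\rho)-c_\pi(\rho^*)$ is invariant under twisting by $\nu$. It has finite support, so it is zero. For $\rho=\kappa\nu^{(l-1)/2}$, the quotient in the statement is $\gamma_\pi(s,\rho)\gamma_\pi(s,\rho^*)=\gamma_\pi(s,\rho)/\gamma_\pi(-s,\rho)$. Apply \eqref{order} again.
\end{proof}

\subsection{Stability}

We use two results on Galois local constants, transported by the local Langlands correspondence. First, if $\pi$ and $\pi'$ have the same degree and central character, then $\gamma_\pi(s,\kappa)=\gamma_{\pi'}(s,\kappa)$ for every cuspidal $\kappa$ whose parameter has large enough slope \cite[Th\'eor\`eme 4.6]{DH}. In a given degree this excludes only finitely many inertial classes of $\kappa$. Second, let $V$ be a virtual representation of dimension $0$ of the Weil group of a $p$-adic field $K$. Let $\chi$ be a sufficiently ramified character of $K^\times$, with $\chi(1+x)=\psi_K(cx)$ whenever the valuation of $x$ is at least half the conductor of $\chi$. Then $\e(V\otimes\chi,\psi_K)=\det V(c)^{-1}$ \cite[Lemme 4.16]{De}.

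\begin{lem}\label{stab}
Let $\pi$ be a product of generic representations, of degree divisible by $a$.
\begin{enumerate}
\item If $\omega_\pi|_{F^\times}=1$, then $\gamma_\pi(0,\tau)=1$ for all elementary $\tau\in\cT_r$ outside finitely many inertial classes.
\item If $\gamma_\pi(0,\cdot)$ is a finite nonzero constant on $\cT_{am}$ for some $m\geq1$, then $\omega_\pi|_{F^\times}=1$ and $\gamma_\pi(0,\cdot)=1$ on $\cT_r$ for all $r\leq am$. The same holds with $\e$ in place of $\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), compare $\pi$ with $\omega_\pi\times1\times\dots\times1\in\cT$.

For (2), multiplicativity shows that $\gamma_\pi(0,\cdot)$ is a nonzero constant $\zeta$ on $\cT_a$, and that it is enough to prove $\zeta=1$ and $\omega_\pi|_{F^\times}=1$.

In the linear model, let $y\in F^\times$ be a nonsquare of large absolute value, and let $K=F(c)$ with $c^2=y$. There are finitely many such fields. On a fixed small neighbourhood of $1$ in $K^\times$, the character $\exp x\mapsto\psi(\mathrm{Tr}_{K/F}\,cx)$ is trivial on elements of $F^\times$. Extend it to a character $\chi$ of $K^\times$ which restricts on $F^\times$ to the quadratic character of $K/F$. Then $\Ind\chi$ has trivial determinant, so it is the parameter of some $\tau\in\cT_2$. The element attached to $\chi$ in Deligne's formula is $c$, up to a unit which tends to $1$ as $|y|\to\infty$. Compare $\pi$ with $1\times\dots\times1$, using inductivity in dimension $0$. This gives
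\[\zeta=\gamma_\pi(0,\tau)=\e_\pi(0,\tau)=\omega_\pi(N_{K/F}\,c)^{-1}=\omega_\pi(-y)^{-1}.\]
Every element of $F^\times$ is a quotient of two large nonsquares. Hence $\omega_\pi=1$ and $\zeta=1$.

In the Galois model, take $K=E$, any large $c\in F^\times$, and $\chi$ trivial on $F^\times$ with $\chi(\exp x)=\psi(cx)$. Then $\zeta=\omega_\pi(c)^{-1}$, with the same conclusion; this is \cite[\S4]{MO}.
\end{proof}

\section{A linear form on Whittaker coinvariants}

In Sections 3 to 5, $r\geq2$ is divisible by $a$, and $G=G_r$, $H=H_r$. Let $N$ be the upper unitriangular subgroup, with character $\psi(n)=\psi(\sum n_{i,i+1})$. For a representation $V$, let $V_\psi$ be its $(N,\psi)$-coinvariants and $[v]$ the class of $v$. The functor $V\mapsto V_\psi$ is exact.

Let $M$ be the stabilizer of the first basis vector, and let $w$ be the antidiagonal permutation matrix. The automorphism $\iota(g)=w\,{}^tg^{-1}w$ preserves $H$ and $N$, inverts $\psi$, and exchanges $M$ with the usual mirabolic subgroup.

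For an inertial class $\fs$ of $G$, let $\fZ_\fs$ be the corresponding factor of the Bernstein center \cite{Be84} and $p_\fs$ its unit. We write $z(\tau)$ for the scalar by which $z$ acts on $\tau$, and $\cT_\fs$ for the part of $\cT_r$ lying in $\fs$.

\subsection{Howe vectors}

Let $\mathfrak p$ be the maximal ideal of the integers of $E$. For $\ell\geq1$, choose $c\in E^\times$ such that $\psi(c\,\cdot)$ is trivial on $\mathfrak p^{2\ell}$ but not on $\mathfrak p^{2\ell-1}$. Put
\[J_\ell=\{g:\ g_{ij}-\delta_{ij}\in c^{\,j-i}\mathfrak p^\ell\},\qquad \psi_\ell(g)=\psi\Bigl(\sum g_{i,i+1}\Bigr).\]
Then $\psi_\ell$ is a character of $J_\ell$, trivial on $J_\ell\cap H$. We have $J_\ell=N_\ell\bar B_\ell$, where the groups $N_\ell=N\cap J_\ell$ increase to $N$ and the lower triangular parts $\bar B_\ell$ shrink to $1$. Let $p_\ell$ and $p'_\ell$ be the idempotents attached to $\psi_\ell$ on $M\cap J_\ell$ and on $J_\ell$. For fixed $v$ and large $\ell$, the vector $p_\ell v$ is the $(N_\ell,\psi)$-average of $v$.

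\begin{lem}\label{howe}
Let $V$ be a representation of $G$.
\begin{enumerate}
\item The map $p_\ell V\to V_\psi$ is bijective for every $\ell$.
\item There are constants $C_\ell>0$ with the following property. For every $H$-invariant form $I$ on $V$, there is a form $I_\psi$ on $V_\psi$ such that $I(v)=C_\ell I_\psi([v])$ for all $\ell$ and all $v\in p_\ell V$. If $V$ is tempered and $I\neq0$, then $I_\psi\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
We prove (1) for any representation of $M$. Let $U$ be the unipotent radical of $M$, and view $V$ as the compactly supported sections of a sheaf on the dual of $U$ \cite{BZ1}. The characters of $U$ which agree with $\psi$ on $U\cap J_\ell$ form a single orbit under the lower right block of $M\cap J_\ell$. The stabilizer of $\psi$ is the analogue of $M\cap J_\ell$ in rank $r-1$. So evaluation at $\psi$ maps $p_\ell V$ bijectively onto the analogous subspace of $V_{U,\psi}$. Now use induction on $r$.

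For (2), recall that $V$ contains the $M$-submodule $(\ind_N^M\psi)\otimes V_\psi$, in which $[\xi\otimes h]=\xi(1)h$ \cite[\S3]{BZ2}. By \cite[Lemma 5.1]{M24} and $\iota$, the $M^\theta$-invariant forms on a unitary generic representation are the multiples of $W\mapsto\int_{N^\theta\backslash M^\theta}W$ on its Whittaker model. Taking a cuspidal representation, we get the same statement for $\ind_N^M\psi$. Hence
\[I(\xi\otimes h)=I_\psi(h)\int_{N^\theta\backslash M^\theta}\xi\]
for a form $I_\psi$, which is nonzero if $V$ is tempered and $I\neq0$. By (1), $p_\ell V=\xi_\ell\otimes V_\psi$, where $\xi_\ell$ is supported on $N(M\cap\bar B_\ell)$ and $\xi_\ell(n\bar b)=\psi(n)$. If $n\bar b\in H$, then $n\in H$ by uniqueness of the factorization, so $\psi(n)=1$. Thus $C_\ell=\int_{N^\theta\backslash M^\theta}\xi_\ell$ is positive.
\end{proof}

\subsection{The Gelfand--Graev representation}

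Let $\cK=\ind_N^G\psi$. Every generic $\tau$ is a quotient of $\cK$, through integration against $\mathcal W(\tau^\vee,\psi^{-1})$. Let $\phi_\ell\in\cK$ be supported on $NJ_\ell$, with $\phi_\ell(nj)=\psi(n)\psi_\ell(j)$.

\begin{lem}\label{free}
For each $\fs$ there is $\ell=\ell(\fs)$ such that $p_\fs p_\ell=p_\fs p'_\ell$, and such that $p_\fs p_\ell\cK$ is free over $\fZ_\fs$ with basis $\phi_\fs=p_\fs\phi_\ell$. The image of $\phi_\fs$ in each generic $\tau\in\fs$ is nonzero.
\end{lem}
\begin{proof}
Every element of $\cK$ has the form $g\mapsto\int_N\psi^{-1}(n)\varphi(ng)\,dn$ with $\varphi\in C_c^\infty(G)$. For large $\ell$ this is a multiple of $\phi_\ell*\varphi$. As $p_\fs\cK$ is finitely generated \cite[\S4]{BH}, it is generated by $p_\fs\phi_\ell$ for some $\ell$. This gives the last assertion.

It follows that $p'_\ell\tau\neq0$ for every generic $\tau\in\fs$. By Lemma \ref{howe}(1), $p_\ell\tau$ has dimension $1$ for generic $\tau$, and $0$ for the other irreducible $\tau$. So $p_\ell$ and $p'_\ell$ agree on all irreducible representations in $\fs$. Irreducible representations separate the elements of the Hecke algebra, whence $p_\fs p_\ell=p_\fs p'_\ell$.

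An element of $p_\fs p_\ell\cK$ is obtained by applying to $\phi_\fs$ an element $\varphi=p'_\ell\varphi p'_\ell$ of the Hecke algebra. The trace of $\varphi$ on the representations induced from cuspidal data in $\fs$ is a regular function, so it defines $z\in\fZ_\fs$. On each of these representations $p'_\ell$ has rank one. Hence $\varphi-zp'_\ell$ kills all irreducible representations in $\fs$, and $\varphi\phi_\fs=z\phi_\fs$. Freeness follows from the last assertion.
\end{proof}

\subsection{The spectral measure}

For $t\in F$, define two operators on functions on $G$:
\[S_tf(g)=\psi(t\,g_{r,1})f(g),\qquad S'_tf(g)=\psi\bigl(t\,(g^{-1})_{r,1}\bigr)f(g).\]
The multipliers are bi-$N$-invariant. They equal $1$ on $H$: in the linear model $r$ is even, so $h_{r,1}=0$ for $h\in H$. Let $I(f)=\int_{N^\theta\backslash H}f(h)\,dh$ for $f\in\cK$, and put
\[\cI(f)=I_\psi([f]).\]

\begin{prop}\label{measure}
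The form $\cI$ is invariant under all $S_t$ and $S'_t$. For each $\fs$ there is a finite positive measure $\mu_\fs$ on $\cT_\fs$ such that
\[\cI(z\phi_\fs)=\int z(\tau)\,d\mu_\fs(\tau)\qquad(z\in\fZ_\fs).\]
An element of $\fZ_\fs$ which vanishes $\mu_\fs$-almost everywhere vanishes on $\cT_\fs$. Each square integrable $\tau\in\cT_\fs$ has positive mass.
\end{prop}
\begin{proof}
For large $\ell$, the number $C_\ell\cI(f)$ is the value of $I$ on the $(N_\ell,\psi)$-average of $f$. The operators $S_t$ and $S'_t$ commute with this average and preserve $I$. This proves the invariance.

Let $\ell=\ell(\fs)$, and write $\doteq$ for equality up to a positive factor independent of $z$. Let $\varphi_\ell$ be $\psi_\ell$ extended by zero to $G$, and let $\varphi=z\varphi_\ell$ in the right regular representation. Put
\[\Phi(g)=\int_H\varphi(gh)\,dh,\qquad \Psi(g)=\int_H\varphi_\ell(hg)\,dh.\]
Then
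\[\cI(z\phi_\fs)\doteq I(z\phi_\ell)\doteq\int_{N/N^\theta}\psi^{-1}(n)\Phi(n)\,dn.\]
The integrand has compact support, because $N/N^\theta$ is closed in $G/H$. We have $\Phi(jg)=\psi_\ell(j)\Phi(g)$ for $j\in J_\ell$. Apply Lemma \ref{howe}(2), with $\psi^{-1}$ in place of $\psi$, to evaluation at $1$ on $C_c^\infty(G/H)$. Comparing the level $\ell$ with a very large level $\ell'$, we find that the last integral is $\Phi(1)$ times a positive factor depending only on $\ell$ and $\ell'$. One $\ell'$ serves for any two values of $z$. Therefore
\[\cI(z\phi_\fs)\doteq\Phi(1)=(z\Psi)(1)\doteq\langle z\Psi,\Psi\rangle_{L^2(H\backslash G)}.\]
The Plancherel measure of $L^2(H\backslash G)$ is concentrated on $\cT_r$; see \cite[Theorem 3.1, Remark 3.2]{M24}, which rest on \cite{Be88,BP,GO,Zh}. So we may take for $\mu_\fs$ a multiple of the spectral measure of $p_\fs\Psi$.

Let $\tau\in\cT_\fs$, with nonzero invariant form $I^\tau$. Take $0\neq v\in p_\ell\tau$ and put $c_v(g)=I^\tau(\tau(g)v)$. Lemma \ref{howe} gives $c_v(1)\neq0$, hence $\langle\Psi,c_v\rangle\neq0$. Also $\langle z\Psi,c_v\rangle=z(\tau)\langle\Psi,c_v\rangle$. If $z$ vanishes almost everywhere, then $z\Psi=0$, so $z(\tau)=0$. Finally, the relative matrix coefficients of a distinguished square integrable representation are square integrable modulo the center \cite{KT}, and the center is compact modulo $H$. For such $\tau$, the function $\Psi$ thus has a nonzero projection on a copy of $\tau$ in $L^2(H\backslash G)$.
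\end{proof}

\subsection{A vanishing lemma}

Let $\cB$ be the space of $f\in\Ind_N^G\psi$ on whose support the last row of $g$ stays in a compact subset of $E^r\setminus\{0\}$. Define $\cB'$ in the same way with the first column of $g^{-1}$. These are $G$-modules containing $\cK$, stable under $S_t$ and $S'_t$ respectively.

\begin{lem}\label{RL}
Fix $\fs$. If $f\in\cB$, then $[p_\fs S_tf]=0$ for all large $|t|$. If $f\in\cB'$, then $[p_\fs S'_tf]=0$ for all large $|t|$.
\end{lem}
\begin{proof}
The two statements are exchanged by $\iota$, so we prove the first. Let $\ell=\ell(\fs)$. By Lemma \ref{howe}(1) we may assume $f=p_\ell f$. Choose a principal congruence subgroup $K\subset\ker\psi_\ell$ which fixes $f$. The operator $S_t$ commutes with $M$, so $p_\fs S_tf$ is fixed by $p_\ell$. By Lemma \ref{free} it is fixed by $K$, for every $t$. But the $K$-average of $S_tf$ is
\[g\mapsto f(g)\int_K\psi\bigl(t\,(gk)_{r,1}\bigr)\,dk.\]
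The first column of $k$ is equidistributed in a coset of a lattice, and the last row of $g$ is bounded away from $0$. So this average is zero for large $|t|$.
\end{proof}

\section{A commutation relation}\label{seccomm}

\subsection{The functional equation as an operator}

Let $\pi$ be a product of generic representations, of degree $d=r+k$ divisible by $a$, with $k\geq1$. For $v\in\pi$ with Whittaker function $W_v$, put
\[f_v(g)=W_v\begin{pmatrix}g&\\&1_k\end{pmatrix}\nu(g)^{\frac{1-k}2},\qquad f'_v(g)=W_v\begin{pmatrix}&1_k\\g&\end{pmatrix}\nu(g)^{\frac{k-1}2}.\]
These functions form $G$-submodules $\cA$ and $\cA'$ of $\Ind_N^G\psi$. Both contain $\cK$, by the theory of the Kirillov model. In blocks of sizes $(r,k)$, write $u(y)=\left(\begin{smallmatrix}1&y\\&1\end{smallmatrix}\right)$ and $\bar u(x)=\left(\begin{smallmatrix}1&\\x&1\end{smallmatrix}\right)$. Then
\begin{equation}\label{mult}
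f_{u(y)v}(g)=\psi\bigl((gy)_{r,1}\bigr)f_v(g),\qquad f'_{\bar u(x)v}(g)=\psi\bigl((xg^{-1})_{k,1}\bigr)f'_v(g).
\end{equation}
So $\cA$ is stable under $S_t$, and $\cA'$ under $S'_t$. Put $\cA^0=\cA\cap\cB$ and $\cA'^0=\cA'\cap\cB'$. By \eqref{mult}, the last row of $g$ is bounded on the support of $f_v$, and $f_{u(y)v}-f_v\in\cA^0$. From the definition of the derivatives \cite{BZ2} we get that
\begin{equation}\label{deriv}
\cA/\cA^0\text{ is a quotient of }\nu^{1/2}\pi^{(k)}.
\end{equation}
In particular it has finite length.

For $f$ in $\cA$ or $\cA'$, let $f_j\in\cK$ be the part of $f$ supported on $\nu=q^{-j}$. It vanishes for $j\ll0$ if $f\in\cA$, and for $j\gg0$ if $f\in\cA'$. For generic $\tau$ and $W\in\mathcal W(\tau^\vee,\psi^{-1})$, set
\[Z(s,f,W)=\sum_jX^j\int_{N\backslash G}f_jW,\qquad X=q^{-s}.\]
By \cite[Theorem 2.7]{JPSS} this is the expansion of a rational function. It lies in $L(\frac12+s,\pi,\tau^\vee)\C[X^{\pm1}]$ if $f\in\cA$, and in $L(\frac12-s,\pi\circ\iota,\tau)\C[X^{\pm1}]$ if $f\in\cA'$. Put
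\[\Gamma f'_v=\int f_{\bar u(x)v}\,dx,\]
where $x$ runs over the $k\times r$ matrices with zero last row. The integrand has compact support \cite[Lemma 2.6]{JPSS}. The functional equation of \cite[Theorem 2.7]{JPSS}, with $k-1$ rows of unipotent integration, reads
\begin{equation}\label{FE}
Z(s,f',W)=\omega_\tau(-1)^{d-1}\gamma_\pi(s,\tau)\,Z(s,\Gamma f',W)\qquad(f'\in\cA').
\end{equation}
An element of $\cK$ orthogonal to all the $W$ is zero \cite[Lemme 3.2]{JPSS81}. So \eqref{FE} shows that $\Gamma:\cA'\to\cA$ is well defined, injective and $G$-equivariant.

\subsection{Exchange of roots}

\begin{prop}\label{comm}
The map $\Gamma:\cA'_\psi\to\cA_\psi$ is bijective. If $k<r$, then $S_t$ and $\Gamma S'_{t'}\Gamma^{-1}$ commute on $\cA_\psi$ for all $t,t'\in F$.
\end{prop}
\begin{proof}
Call the standard basis $e_1,\dots,e_r,e'_1,\dots,e'_k$. For $b\in\frac12\Z$, give $e_i$ the weight $i$ and $e'_j$ the weight $j+b$. The \emph{height} of a matrix entry is the weight of its column minus the weight of its row. Let $U_b$ be the group of matrices $1+A$ such that $A$ is supported in positive height, column $e'_1$ of $A$ is zero, and row $e'_k$ of $A$ is zero.

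For $b\in\Z$, applying $\psi$ to the sum of the entries $(e_i,e_{i+1})$ and $(e'_j,e'_{j+1})$ gives a character of $U_b$. Let $\pi_b$ be the corresponding coinvariants of $\pi$. The group $U_r$ is generated by the upper unitriangular groups of the two diagonal blocks and the $u(y)$ with zero first column. For $U_{-k}$, the latter are replaced by the $\bar u(x)$ with zero last row. Hence $v\mapsto f_v$ and $v\mapsto f'_v$ induce surjections
\[\pi_r\to\cA_\psi,\qquad \pi_{-k}\to\cA'_\psi.\]

Fix $b\in\Z$, put $\cU=U_{b+1/2}$, and use the heights attached to $b+\frac12$. The subgroup $C$ of height at least $1$ is $U_b\cap U_{b+1}$. The entries of height $\frac12$ are
\[x_j\text{ at }(e'_{j-1},e_{j+b}),\qquad y_j\text{ at }(e_{j+b},e'_j)\qquad(2\leq j\leq k,\ 1\leq j+b\leq r).\]
They define abelian groups $\cX$ and $\cY$, with $U_b=C\cX$ and $U_{b+1}=C\cY$. The group $\cU$ normalizes $(C,\psi)$. Setting $x_j=0$ outside its range, the commutator of elements of $\cX$ and $\cY$ acts on $\pi_{C,\psi}$ by
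\begin{equation}\label{pairing}
\psi\Bigl(\sum_jy_j(x_j-x_{j+1})\Bigr).
\end{equation}
This pairing is perfect. By the Stone--von Neumann theorem, $v\mapsto\int_\cX xv\,dx$ induces an isomorphism $T_b:\pi_b\to\pi_{b+1}$; the integrand has compact support as a function with values in $\pi_{b+1}$. The composite $T_{r-1}\cdots T_{-k}$ integrates over all $\bar u(x)$ with zero last row, so it lifts $\Gamma$. Thus $\Gamma$ is surjective on coinvariants. It is injective there by exactness.

Now let $k<r$. Let $A$ be the matrix with entries $t$ at $(e_j,e'_j)$ for $1\leq j\leq k$, and zeros elsewhere. Let $A'$ have the single nonzero entry $t'$ at $(e'_k,e_r)$.

Suppose $b\geq0$. Then $A$ has height $b+\frac12$. The group $\cU$ fixes $e_1$, which has minimal weight. Hence $1+A$ normalizes $\cU$, and its commutators with $\cU$ lie in $C$. They are killed by $\psi$. This is clear from the heights, except for commutators with $\cX$ when $b=0$. There the computation \eqref{pairing} gives $\psi(t\sum_{j=1}^k(x_j-x_{j+1}))$, which is $1$ because $x_1=x_{k+1}=0$. So $1+A$ acts on $\pi_b$ for all $b\geq0$, compatibly with the $T_b$. By \eqref{mult} it induces $S_t$ on $\cA_\psi$.

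Suppose $b\leq-1$. Then $A'$ has height $r-k-b-\frac12\geq\frac32$. Row $e_r$ of $\cU$ is trivial, since $e_r$ has maximal weight. Hence $1+A'$ normalizes $\cU$, with commutators in the kernel of $\psi$ on $C$. So $1+A'$ acts on $\pi_b$ for all $b\leq0$, compatibly with the $T_b$. It induces $S'_{t'}$ on $\cA'_\psi$.

Both elements therefore act on $\pi_0$, and it suffices to show that they commute there. As $k<r$ we have $A'A=0$. Their commutator is then $1+AA'$, whose only off-diagonal entry is $tt'$ at $(e_k,e_r)$. It lies in $U_0$. It acts trivially if $r>k+1$, and by $\psi(tt')$ if $r=k+1$. In the last case $d$ is odd, so we are in the Galois model and $\psi(tt')=1$.
\end{proof}

\section{Raising the rank of the twists}

Call a representation \emph{reduced} if its degree is divisible by $a$, its central character is trivial on $F^\times$, and it has the form
\[\pi=\pi_0\times\rho_1\times\dots\times\rho_h.\]
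Here $\pi_0\simeq\pi_0^*$ is tempered, and the $\rho_i$ are cuspidal with $\rho_i^*\not\simeq\rho_j$ for all $i,j$, including $i=j$. Note that $c_\pi(\rho_i)\neq c_\pi(\rho_i^*)$.

\begin{lem}\label{red}
Let $\pi$ be reduced and satisfy $(*_\kappa)$. Then no $\rho_i$ is related to $\kappa$, and $\gamma_\pi(0,\delta\times\delta^*)=1$ for every $\delta=\St_l(\kappa)$.
\end{lem}
\begin{proof}
The first claim follows from Lemma \ref{supp}. Since $\pi_0$ is tempered, $\gamma_\pi(s,\delta)$ is then finite and nonzero at $0$. Finally $(*_\kappa)$ gives $\gamma_\pi(s,\delta)\gamma_\pi(-s,\delta^*)=1$.
\end{proof}

\begin{thm}\label{raise}
Let $r\geq2a$ be divisible by $a$, and let $\pi$ be reduced of degree $d<2r$. If $\pi$ satisfies $(T_{r'})$ for all $r'<r$, then it satisfies $(T_r)$.
\end{thm}
\begin{proof}
If $d\leq r$, multiply $\pi_0$ by trivial characters to reach the degree $r+a<2r$. By \eqref{direct} this does not change the gamma values. So we may assume $d=r+k$ with $1\leq k<r$, and use Section \ref{seccomm}.

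\emph{Step 1: regular twists.} Call $\tau\in\cT$ \emph{regular} if each square integrable factor of $\tau$ that is related to some $\rho_i$ is a distinguished cuspidal $\kappa$ with $\kappa\nu^{\pm1/2}\notin\{\rho_1,\dots,\rho_h\}$. There are only finitely many such $\kappa$. Hence there is $B\in\C[X^{\pm1}]$ with $B(1)\neq0$ such that
\[B\prod_iL(\tfrac12+s,\rho_i,\tau^\vee)\quad\text{and}\quad B\prod_iL(\tfrac12-s,\rho_i^\vee,\tau)\]
are Laurent polynomials for all regular $\tau\in\cT_r$. For these $\tau$, the value $\gamma_\pi(0,\tau)$ is finite and nonzero.

By Lemma \ref{red}, $2\deg\rho_i\geq r$ for all $i$. By \eqref{order}, no $\rho_i$ equals $\kappa\nu^{\pm1/2}$ with $\kappa\in\cT$ cuspidal of degree less than $r$. So all elements of $\cT$ of degree less than $r$ are regular. The nonelementary $\tau\in\cT_r$ are products of these, hence are regular and have $\gamma_\pi(0,\tau)=1$. With Lemma \ref{stab}(1) we conclude that, for all but finitely many $\fs$,
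\begin{equation}\label{almost}
\text{every }\tau\in\cT_\fs\text{ is regular and has }\gamma_\pi(0,\tau)=1.
\end{equation}

\emph{Step 2: the form $\Delta$.} Consider the series $R\in\C((X))$ such that $DR$ has absolutely summable coefficients for some $D\in\C[X^{\pm1}]$ with $D(1)\neq0$. On these, $R\mapsto(DR)(1)/D(1)$ is a well defined linear form. Extend it arbitrarily to a linear form $\Sigma$ on $\C((X))$. Define $\Sigma'$ on $\C((X^{-1}))$ in the same way.

Identify $\cA'_\psi$ with $\cA_\psi$ through $\Gamma$, and call this space $\cJ$. For $f\in\cA$ and $f'\in\cA'$, put
\[\lambda([f])=\Sigma\Bigl(\sum_j\cI(f_j)X^j\Bigr),\qquad \lambda'([f'])=\Sigma'\Bigl(\sum_j\cI(f'_j)X^j\Bigr),\qquad \Delta=\lambda'-\lambda.\]
By Proposition \ref{measure}, $\lambda\circ S_t=\lambda$ and $\lambda'\circ S'_t=\lambda'$. Proposition \ref{comm} then gives
\begin{equation}\label{key}
\Delta\circ(S_t-1)(S'_{t'}-1)=0\qquad(t,t'\in F).
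\end{equation}

Suppose that all elements of $\cT_\fs$ are regular, and let $\ell=\ell(\fs)$. Represent a class in $p_\fs\cJ$ by $f'\in p_\fs p_\ell\cA'$, and put $f=\Gamma f'$. The projector $p_\fs$ commutes with $f\mapsto f_j$, because $\fs$ is stable under unramified twists. So Lemma \ref{free} gives $f_j=z_j\phi_\fs$ and $f'_j=z'_j\phi_\fs$ with $z_j,z'_j\in\fZ_\fs$. For $\tau\in\cT_\fs$ put
\[R_\tau=\sum_jz_j(\tau)X^j,\qquad R'_\tau=\sum_jz'_j(\tau)X^j.\]
These are $Z(s,f,W)$ and $Z(s,f',W)$ for any $W$ with $\int\phi_\fs W=1$. Thus $R'_\tau=\gamma_\pi(s,\tau)R_\tau$ as rational functions. We claim that
\begin{equation}\label{spectral}
\Delta([f'])=\int R'_\tau(1)\bigl(1-\gamma_\pi(0,\tau)^{-1}\bigr)\,d\mu_\fs(\tau).
\end{equation}

The $L$-factor of a product is a polynomial multiple of the product of the $L$-factors \cite[Theorem 3.1]{JPSS}. Hence $BR_\tau=D_\tau\,L(\frac12+s,\pi_0,\tau^\vee)$ with $D_\tau\in\C[X^{\pm1}]$. By temperedness, this $L$-factor is a product of at most $dr$ terms $(1-\alpha X)^{-1}$ with $|\alpha|\leq q^{-1/2}$. The order of the pole of $R_\tau$ at $0$, and that of $R'_\tau$ at $\infty$, are bounded independently of $\tau$. So are the orders of $\gamma_\pi(s,\tau)$ at $X=0$ and $X=\infty$. Therefore the exponents in $D_\tau$ lie in a fixed finite set. The coefficients of $D_\tau$ are bounded, since they involve only finitely many $z_j$, each of which is bounded on $\cT_\fs$.

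It follows that the coefficients of $BR_\tau$ decay exponentially, uniformly in $\tau$. Integrating them by Proposition \ref{measure} gives $\lambda([f])=\int R_\tau(1)\,d\mu_\fs$. The same argument applies to $\lambda'$, and \eqref{spectral} follows.

\emph{Step 3: vanishing of $\Delta$.} Call a form on $\cJ$ \emph{finite} if it kills $p_\fs\cJ$ for all but finitely many $\fs$. By \eqref{almost} and \eqref{spectral}, $\Delta$ is finite. We show that
\begin{equation}\label{vanish}
\Delta([f'])=0\quad\text{whenever }f'\in\cA'^0\text{ and }\Gamma f'\in\cA^0.
\end{equation}
Choose a linear form $\Lambda$ on the space of all functions $F\to\C$ which kills the functions of bounded support and has $\Lambda(1)=1$. For $\eta\in\cJ$ put
\[\Delta_0(\eta)=\Lambda\bigl(t\mapsto\Delta(S_t\eta)\bigr).\]
Since $\Delta$ is finite, Lemma \ref{RL} shows that $\Delta_0$ kills $\cA^0_\psi$. As $\cA/\cA^0$ has finite length, $\Delta_0$ is finite too. By \eqref{key}, $\Delta_0$ and $\Delta$ agree on $(S'_{t'}-1)\cJ$. So $\Delta-\Delta_0$ is finite and invariant under all $S'_{t'}$. By Lemma \ref{RL} again, it kills $\cA'^0_\psi$. This proves \eqref{vanish}.

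\emph{Step 4: twists which are not square integrable.} Let $\fs$ be any class with $\cT_\fs\neq\emptyset$, so that $\omega_\tau(-1)=1$ on $\fs$. Define $P,Q\in\fZ_\fs$ by
\[P(\tau)=\prod_{\rho,\kappa}\frac{\e(\frac12,\rho,\kappa^\vee,\psi)}{L(\frac12,\rho,\kappa^\vee)},\qquad Q(\tau)=\prod_{\rho,\kappa}\frac1{L(\frac12,\rho^\vee,\kappa)},\]
where $\rho$ and $\kappa$ run over the cuspidal supports of $\pi$ and $\tau$. Then $\gamma_\pi(s,\tau)=P(\tau\nu^{-s})/Q(\tau\nu^{-s})$. Also $Z(s,zf,W)=z(\tau\nu^{-s})Z(s,f,W)$. So \eqref{FE} gives $\Gamma(Pz\phi_\fs)=Qz\phi_\fs$ for all $z\in\fZ_\fs$. Both $Pz\phi_\fs$ and $Qz\phi_\fs$ lie in $\cK$, and \eqref{vanish} yields
\[\int z\,(P-Q)\,d\mu_\fs=0.\]
Take for $z$ the adjoint of $P-Q$. By Proposition \ref{measure}, $P=Q$ on $\cT_\fs$.

Applied to $\kappa\nu^{-w}\times\kappa^*\nu^w$, this gives $(*_\kappa)$ when $2\deg\kappa=r$. So $(*_\kappa)$ holds whenever $2\deg\kappa\leq r$. By Lemma \ref{red} and Step 1, we get $2\deg\rho_i>r$ for all $i$, and $\gamma_\pi(0,\tau)=1$ for every $\tau\in\cT_r$ which is not square integrable.

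Let $\kappa\in\cT_r$ be cuspidal. Then $P(\kappa)=0$ if and only if $c_\pi(\kappa\nu^{-1/2})>0$, and $Q(\kappa)=0$ if and only if $c_\pi(\kappa\nu^{1/2})>0$. These cannot both happen, because $d<2r$. As $P(\kappa)=Q(\kappa)$, neither does. Consequently every element of $\cT_r$ is regular, and \eqref{spectral} holds for all $\fs$.

\emph{Step 5: square integrable twists.} Let $\tau_0\in\cT_\fs$ be square integrable. By \eqref{deriv} and the Leibniz rule \cite{BZ2}, an irreducible subquotient of $\cA/\cA^0$ is of one of two kinds. Either its cuspidal support contains some $\rho_i\nu^{1/2}$, or it is a subquotient of $\nu^{1/2}\pi_0^{(i)}$ for some $i$. In the second case its central character is not unitary, since the nonzero derivatives of $\St_l(\kappa)$ are the $\St_{l-j}(\kappa)\nu^{j/2}$ \cite[9.6]{Ze}. As $\tau_0$ is regular and unitary, the cuspidal support differs from that of $\tau_0$ in both cases.

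The set $\cT_\fs$ contains only finitely many square integrable representations. So there is $z\in\fZ_\fs$ which kills $\cA/\cA^0$, equals $1$ at $\tau_0$, and vanishes at the other ones. Then \eqref{vanish} applies to $f'=z\phi_\fs$. By Step 4, formula \eqref{spectral} becomes
\[0=\mu_\fs(\{\tau_0\})\bigl(1-\gamma_\pi(0,\tau_0)^{-1}\bigr).\]
The mass is positive by Proposition \ref{measure}, so $\gamma_\pi(0,\tau_0)=1$.
\end{proof}

\section{The relative converse theorem}

In this section $d=an$ with $n\geq2$, and $m=\lfloor n/2\rfloor$. A multiple of $a$ is at most $am$ exactly when it is at most $d/2$.

\subsection{The proof of the main result}

\begin{thm}\label{main}
Let $\pi$ be a generic representation of $G_d$. If $\gamma_\pi(0,\cdot)$ equals $1$ on $\cT_{am}$, or is merely a finite nonzero constant there, then $\pi$ is distinguished.
\end{thm}
\begin{proof}
By Lemma \ref{stab}(2), $\omega_\pi|_{F^\times}=1$ and $\pi$ satisfies $(T_r)$ for $r\leq d/2$. Write $c=c_\pi$. For cuspidal $\kappa\simeq\kappa^*$, put
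\[L^0_\kappa=\{l\in L_\kappa:\ l\deg\kappa\leq d/2\}.\]
For $l\in L^0_\kappa$ we have $c(\kappa\nu^{l/2})=c(\kappa\nu^{-l/2})$ by \eqref{order}. By Lemma \ref{supp}, the parity of this number does not depend on $l\in L^0_\kappa$.

We first replace $\pi$ by a reduced representation. For each $\kappa$ such that $L^0_\kappa$ is nonempty and the parity is odd, set aside from the support of $\pi$ the segment of $\St_{l+1}(\kappa)$, where $l=\max L^0_\kappa$. From the rest of the support, delete pairs $\{\rho,\rho^*\}$ as long as possible. Let $\pi'$ be the product of the $\St_{l+1}(\kappa)$ set aside, the remaining cuspidal representations fixed by $*$, and the other remaining ones. Then $\pi'$ is reduced, of degree at most $d$.

For $0<l\in L^0_\kappa$, the pair $\{\kappa\nu^{l/2},\kappa\nu^{-l/2}\}$ has been deleted an even number of times. By \eqref{order} and \eqref{pair}, $\gamma_{\pi'}(0,\tau)=1$ for all square integrable $\tau\in\cT$ of degree at most $d/2$. By \eqref{pair}, $\pi'$ also inherits $(*_\kappa)$ for all unitary cuspidal $\kappa$ with $2\deg\kappa\leq d/2$. With Lemma \ref{red}, this shows that $\pi'$ satisfies $(T_r)$ for $r\leq d/2$. By Theorem \ref{raise} and induction, it satisfies $(T_r)$ for every $r$.

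Lemma \ref{supp} now applies to $\pi'$ without restriction. First, $c_{\pi'}$ is invariant under $*$. So is $c$, and therefore $\pi\simeq\pi^*$. Second, the parity of $c_{\pi'}(\kappa\nu^{l/2})$ is independent of $l\in L_\kappa$, and it is even because this number vanishes for large $l$. Returning to $\pi$, we obtain that
\begin{equation}\label{even}
c(\kappa\nu^{l/2})\text{ is even for all }l\in L^0_\kappa.
\end{equation}

By (D1) and (D2), it remains to show that $\St_{l+1}(\kappa)$ occurs an even number of times in $\pi$ for each $\kappa\simeq\kappa^*$ and $l\in L_\kappa$. Let $n_l$ be the minimum of $c$ on $[\kappa\nu^{-l/2},\kappa\nu^{l/2}]$. It is the number of segments of $\pi$ that contain this one. The segments not fixed by $*$ come in pairs, so the multiplicity in question is congruent to $n_l-n_{l+2}$ modulo $2$.

Suppose that some $n_l$ is odd. Let $l_0\leq l$ be the least element of $L_\kappa$ with $c(\kappa\nu^{l_0/2})$ odd. By \eqref{even}, $l_0\deg\kappa>d/2$. On the other hand, $c\geq1$ at the two ends of $[\kappa\nu^{-l_0/2},\kappa\nu^{l_0/2}]$, and $c\geq2$ at its $l_0-1$ interior points. This gives $d\geq2l_0\deg\kappa$, a contradiction.
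\end{proof}

\subsection{Optimality}

The next proposition completes the proof of Theorem A.

\begin{prop}\label{sharp}
There is a tempered representation of $G_d$ which satisfies $(T_r)$ for all $r<am$ and is not distinguished.
\end{prop}
\begin{proof}
Choose a square integrable $\tau_0=\St_l(\kappa)\in\cT_{am}$, for instance a suitable character twist of the Steinberg representation. Put
\[\pi=\St_{l+1}(\kappa)\times\St_{l-1}(\kappa)\times1\times\dots\times1,\]
with $a(n-2m)$ trivial characters. By (D1) and (D2), $\pi$ is not distinguished. The support of the first two factors splits into pairs $\{\rho,\rho^*\}$. The only nonunitary pair which occurs an odd number of times is $\{\kappa\nu^{l/2},\kappa\nu^{-l/2}\}$. By \eqref{order}, \eqref{pair} and \eqref{direct}, we have $\gamma_\pi(0,\tau)=(-1)^i$ for $\tau\in\cT$, where $i$ is the multiplicity of $\tau_0$ as a factor of $\tau$. If $\deg\tau<am$, then $i=0$.
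\end{proof}

\subsection{A criterion for all generic representations}

\begin{proof}[Proof of Theorem B(1)]
Necessity is \eqref{direct}. For sufficiency, write $\pi=\pi_1\times\pi_2$, where $\pi_2$ is a product of pairs $\delta\times\delta^*$ of nonunitary factors and $\pi_1$ contains no such pair. Then $\pi_2$ is distinguished. By \eqref{direct}, $\gamma_{\pi_1}(0,\tau)=(-1)^{o(\pi_1,\tau)}$ for all $\tau\in\cT$ of degree at most $d/2$. We claim that $o(\pi_1,\tau)=0$ for these $\tau$.

If not, then $o(\delta,\tau)>0$ for some factor $\delta=\St_l(\rho)$ of $\pi_1$, and $\delta$ is not unitary. Suppose $2\deg\rho\leq d/2$, and let $\kappa$ be a unitary twist of $\rho$. Then $\pi_1$ satisfies $(*_\kappa)$, since $o(\pi_1,\kappa\nu^{-w}\times\kappa^*\nu^w)=0$ for all but finitely many $q^w$. By Lemma \ref{supp}, $\delta^*$ is also a factor of $\pi_1$, which is excluded.

So $2\deg\rho>d/2$. The factor of $\tau$ related to $\rho$ is then a distinguished cuspidal $\kappa$, and the pole means that the segment of $\delta$ ends at $\kappa\nu^{-1/2}$. As $\gamma_{\pi_1}(0,\kappa)=\pm1$, formula \eqref{order} shows that some segment of $\pi_1$ begins at $\kappa\nu^{1/2}$. These two segments are linked, which is impossible. This proves the claim.

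Hence $\pi_1$ is distinguished, by Theorem \ref{main} if $\deg\pi_1\geq2a$, and by Lemma \ref{stab}(2) and (D3) if $\deg\pi_1=a$. By (D1), so is $\pi$.
\end{proof}

\subsection{Root numbers}

\begin{proof}[Proof of Theorem B(2)]
Necessity was recalled in Section 2. Conversely, let $\pi=\St_l(\kappa)$. By Lemma \ref{stab}(2), $\omega_\pi|_{F^\times}=1$, and $\e_\pi(0,\tau)=1$ for all $\tau\in\cT$ of degree at most $d/2$. If $\kappa\simeq\kappa^*$, or if none of these $\tau$ is related to $\kappa$, then $\gamma_\pi(0,\tau)=\e_\pi(0,\tau)$ and Theorem \ref{main} applies. So it suffices to prove $\kappa\simeq\kappa^*$ in the following two cases:
\begin{enumerate}
\item[(i)] $l\geq2$ and some unramified twist $\kappa_0$ of $\kappa$ is distinguished;
\item[(ii)] $l\geq4$ and there is no such twist.
\end{enumerate}

Write $\e_\pi(s,\tau)=\e_\pi(0,\tau)q^{-sf(\pi,\tau)}$, and let $t$ be the number of unramified characters which fix $\kappa$. Then $t$ divides $f(\kappa,\tau)$ for all $\tau$. If $\tau$ is not related to $\kappa$, then $f(\pi,\tau)=lf(\kappa,\tau)$ and $\e_\pi(0,\tau)=\e_\kappa(0,\tau)^l$. On the other hand, the conductor formula for Steinberg representations gives
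\begin{equation}\label{cond}
f(\pi,\kappa)=lf(\kappa,\kappa)+(l-1)t\equiv-t\pmod{lt}.
\end{equation}
In case (ii), the twists $\kappa\nu^{-w}\times\kappa^*\nu^w$ give $f(\pi,\kappa)=f(\pi,\kappa^*)$. By \eqref{cond}, $\kappa^*$ must be related to $\kappa$. So in both cases $\kappa=\kappa_0\nu^w$ with $\kappa_0\simeq\kappa_0^*$. Put $y=q^{-2w}$. We must show that $y^t=1$.

Twisting by $\kappa_0$ in case (i), and by $\kappa_0\times\kappa_0$ in case (ii), gives $\e_\pi(0,\kappa_0)^2=1$. By \eqref{dual}, the same holds with $\St_l(\kappa_0)$ in place of $\pi$. Hence $y^{f(\pi,\kappa)}=1$. In view of \eqref{cond} it is enough to prove $y^{lt}=1$, that is, $\kappa_1\simeq\kappa_1^*$ for $\kappa_1=\kappa_0\nu^{lw}$.

Let $\pi_1=\kappa_1$ in case (i), and $\pi_1=\kappa_1\times\kappa_1$ in case (ii). Any $\tau\in\cT$ of degree at most $\frac12\deg\pi_1$ is unrelated to $\kappa$. Therefore
\[1=\e_\pi(0,\tau)=\e_{\kappa_0}(0,\tau)^{l-1}\,\gamma_{\kappa_1}(0,\tau).\]
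Here $\e_{\kappa_0}(0,\tau)$ is a sign, and it is $1$ in case (i). So $\gamma_{\pi_1}(0,\tau)=1$. In the same way, $\omega_\pi=\omega_{\kappa_0}^{l-1}\omega_{\kappa_1}$ shows that $\omega_{\pi_1}$ is trivial on $F^\times$. By Theorem \ref{main} or (D3), $\pi_1$ is distinguished. Hence $\kappa_1\simeq\kappa_1^*$.
\end{proof}

\begin{rem}
Genericity cannot be dropped in Theorem A. In the linear model, let $\chi\neq1$ be a quadratic character. Then $\chi\circ\det$ is not distinguished, but it has the same gamma factors as the distinguished representation $\St_d(\chi)$. Nor does Theorem B(2) extend to tempered representations. An unramified tempered representation with trivial central character has root number $1$ against all of $\cT$, and for $d\geq3$ it need not be fixed by $*$.
\end{rem}

\begin{rem}
If $n$ is even and $\tau_0$ is cuspidal, the representation in Proposition \ref{sharp} is square integrable. We have not determined the least admissible rank when $\pi$ is restricted to be cuspidal.
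\end{rem}

\end{document}
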